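\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\et}{\quad\text{and}\quad}

\begin{document}

\baselineskip=15.2pt


\title[Simple archimedean dimension groups]
{Trace spaces of simple archimedean dimension groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goodearl asked in 1986 whether every Choquet simplex is the trace
space of a simple archimedean dimension group, and Handelman proved
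that every metrizable one is.  We show, in ZFC, that the answer is
negative.  We construct a compact Hausdorff space $X$ such that each
dense subgroup of $\cC(X,\bR)$ containing the constant $1$ contains
a nonzero nonnegative function with a zero.  The probability
measures on $X$ then form a simplex which is not the trace space of
any simple archimedean partially ordered abelian group.  We also
show that the answer is positive for all simplices of weight at most
$\fc=2^{\aleph_0}$, that there are counter-examples of every weight
greater than $\fc^+$, and that there is one of weight $\fc^+$
when $\fc$ is regular.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

We write $\fc$ for the cardinality of $\bR$ and $\kappa^+$ for the
successor of a cardinal $\kappa$.  Compact spaces are Hausdorff and
nonempty, and compact convex sets lie in locally convex spaces.  For
a compact convex set $K$, we denote by $\Aff K$ the Banach space of
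continuous affine functions from $K$ to $\bR$, with the supremum
norm, and by $\un$ the constant function $1$.  The \emph{weight} of
$K$ is the least cardinality of a dense subset of $\Aff K$.  Unless
$K$ is a point, this is its weight as a topological space, and it is
countable exactly when $K$ is metrizable.

Let $G$ be a partially ordered abelian group with order unit $u$.
It is \emph{simple} if all nonzero elements of its positive cone
$G^+$ are order units, and \emph{archimedean} if an element $x$ must
satisfy $x\le 0$ as soon as its positive multiples have a common
upper bound.  When $G$ is a dimension group, its space $S(G,u)$ of
normalized traces is a Choquet simplex \cite[Theorem 10.17]{G}.

Every Choquet simplex $K$ arises in this way from an archimedean
dimension group, namely $\Aff K$ with the pointwise ordering.  It
also arises from a simple one, namely $\Aff K$ with the strict
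ordering.  Neither group has both properties, unless $K$ is a point.
Let us call $K$ \emph{realizable} if it is affinely homeomorphic to
$S(G,u)$ for some dimension group $(G,u)$ which is both simple and
archimedean.  For example, a segment is realizable: take for $G$ the
field $\bQ(\sqrt2)$, ordered by the cone consisting of $0$ and the
totally positive elements.

The fourth of the open problems in Goodearl's monograph \cite{G}
asks whether every Choquet simplex is realizable.  Handelman
\cite{H1} proved that this is so for metrizable simplices, by means
of a construction over the interval.  To our knowledge, the general
case has remained open.  Our main result settles it in the negative.
For a compact space $X$, we denote by $M_1^+(X)$ the Bauer simplex of
regular Borel probability measures on $X$.

\begin{thmA}
There is a contractible compact space $X$ with the following
property.  If $V$ is a dense subgroup of $\cC(X,\bR)$ containing
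$\un$, then every real number is the minimum of some non-constant
element of $V$.  Consequently, $M_1^+(X)$ is not the trace space of
any simple archimedean partially ordered abelian group with order
unit.  In particular, it is not realizable.
\end{thmA}

No hypothesis beyond the usual axioms of set theory (ZFC) is needed,
and the Riesz interpolation property plays no role in the obstruction.
The space $X$ is an explicit union of line segments through the origin,
and is weakly compact in a Hilbert space.  Our second result
locates the weight at which counter-examples begin to occur.

\begin{thmB}
Let $\kappa$ be an infinite cardinal.
\begin{itemize}
\item[(i)] If $\kappa\le\fc$, then every Choquet simplex of weight
  $\kappa$ is realizable.
\item[(ii)] If $\kappa>\fc^+$, or if $\kappa=\fc^+$ and $\fc$ is
  regular, then some Bauer simplex of weight $\kappa$ is not
  realizable.
\end{itemize}
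\end{thmB}

Thus all simplices of weight $\aleph_1$ are realizable, while the same
statement for $\aleph_2$ is equivalent to the failure of the continuum
hypothesis.  Theorem B omits one case, where $\fc$ is singular and
$\kappa=\fc^+$.  We obtain a counter-example there under an additional
combinatorial assumption, but we do not decide that case in general.

In section \ref{sec:aff}, we recall how realizability translates into
a condition on the minima of affine functions.  Section
\ref{sec:small} proves part (i) of Theorem B by a counting argument,
which includes a short proof of Handelman's theorem.  In section
\ref{sec:col}, we produce the colourings of pairs on which our
counter-examples depend.  One of them is elementary and suffices for
Theorem A.  The other comes from a theorem of Todor\v{c}evi\'c
\cite{T1} and is needed for part (ii) of Theorem B.  Colourings of this
kind have been used before to build non-separable Banach spaces,
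notably by Shelah and Stepr\=ans \cite{SS}.  The counter-examples are
constructed in section \ref{sec:counterex}.  Section \ref{sec:large}
gives realizable simplices of arbitrarily large weight, and shows that
realizability does not pass to closed faces.

%
%

\section{A criterion in terms of affine functions}
\label{sec:aff}

An \emph{order unit} of a partially ordered abelian group $G$ is a
nonzero $u\in G^+$ such that each element of $G$ lies below a
positive multiple of $u$.  The \emph{trace space} $S(G,u)$ consists of
the homomorphisms $\tau\colon G\to\bR$ that are nonnegative on $G^+$
and satisfy $\tau(u)=1$.  With the topology of pointwise convergence,
it is a compact convex set.  Each $g\in G$ determines a function
$\widehat g\in\Aff S(G,u)$, by $\widehat g(\tau)=\tau(g)$.
The group $G$ is a \emph{dimension group} if it is unperforated
($ng\ge0$ with $n\ge1$ implies $g\ge0$) and has the Riesz
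interpolation property (if $g_1,g_2\le h_1,h_2$, then
$g_1,g_2\le g\le h_1,h_2$ for some $g$).

We use three standard facts.
\begin{itemize}
\item If $(G,u)$ is archimedean, then $G^+$ is the set of $g\in G$
  with $\widehat g\ge0$ \cite[Theorem 4.14]{G}.
\item If $K$ is a Choquet simplex, then $\Aff K$, ordered pointwise,
  has the Riesz interpolation property \cite[Chapter 11]{G}.
\item If $X$ is compact, then $M_1^+(X)$ is a Choquet simplex, and
  integration identifies $\cC(X,\bR)$ with $\Aff M_1^+(X)$
  \cite[Chapters 10 and 11]{G}.  This identification preserves
  $\un$, norms and minima.
\end{itemize}
We also need the usual description of the dual of $\Aff K$.  A
continuous linear functional $\varphi$ on $\Aff K$ extends, with the
same norm, to a signed measure on $K$.  Passing to the barycentres of
its positive and negative parts, we get
\begin{equation}
\label{aff:eq:dual}
 \varphi(f)=af(\sigma)-bf(\tau) \qquad (f\in\Aff K)
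\end{equation}
for some $a,b\ge0$ and $\sigma,\tau\in K$.  If
$\|\varphi\|=\varphi(\un)=1$, the measure is a probability measure,
and so $\varphi$ is evaluation at a point of $K$.

The reformulation in terms of minima given below is essentially the
one used in \cite{H1}.  We include the proof, since we need part (i)
for groups that may not have the interpolation property.

\begin{prop}
\label{aff:prop}
Let $K$ be a compact convex set.
\begin{itemize}
\item[(i)] Suppose that $K=S(G,u)$ for a simple archimedean partially
  ordered abelian group $G$ with order unit $u$.  Then $\Aff K$ has a
  dense subgroup which contains $\un$ and in which no nonzero
  element has minimum $0$.
\item[(ii)] Suppose that $K$ is a Choquet simplex, and that $G$ is a
  dense subgroup of $\Aff K$ which contains $\un$ and in which no
  nonzero element has minimum $0$.  Then $G$, ordered pointwise, is a
  simple archimedean dimension group, and $S(G,\un)$ is affinely
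  homeomorphic to $K$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $V$ be the set of functions $\widehat g/n$ with $g\in G$ and
$n\ge1$.  It is a vector space over $\bQ$ containing
$\widehat u=\un$, so its closure is a real subspace of $\Aff K$.
Suppose that a functional $\varphi$ as in \eqref{aff:eq:dual} vanishes
on $V$.  Evaluating at $\un$ gives $a=b$.  Then either $a=b=0$, or
$\sigma(g)=\tau(g)$ for all $g\in G$ and so $\sigma=\tau$.  In both
cases $\varphi=0$.  Hence $V$ is dense.

Now let $g\in G$ satisfy $\min\widehat g=0$.  As $G$ is archimedean,
$g$ belongs to $G^+$.  If $g$ were nonzero, simplicity would give
$u\le Ng$ for some $N\ge1$, and thus $\widehat g\ge1/N$.  So $g=0$,
and $V$ has the required property.

(ii) The pointwise ordering is unperforated and archimedean.  By
hypothesis, a nonzero element of $G^+$ has a strictly positive
minimum, so it is an order unit.  Thus $G$ is simple.

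Suppose that $g_1,g_2\le h_1,h_2$ in $G$.  If $g_i=h_j$ for some $i$
and $j$, this element interpolates.  Otherwise, there is $\epsilon>0$
such that $g_i+\epsilon\le h_j-\epsilon$ for all $i$ and $j$.  Choose
$f\in\Aff K$ with $g_i+\epsilon\le f\le h_j-\epsilon$ for all $i$
and $j$.  Any $g\in G$ with $\|g-f\|<\epsilon$ then interpolates.  So
$G$ is a dimension group.

Evaluation gives a continuous affine map from $K$ to $S(G,\un)$,
which is injective because $G$ is dense.  Let $\tau\in S(G,\un)$.  If
$g\in G$ and $\|g\|\le m/n$ for positive integers $m$ and $n$, then
$-m\un\le ng\le m\un$, and so $|\tau(g)|\le m/n$.  Therefore
$|\tau(g)|\le\|g\|$ for all $g\in G$, and $\tau$ extends by
continuity to a linear functional on $\Aff K$ of norm $1$ taking the
value $1$ at $\un$.  This functional is evaluation at a point of $K$.
The map is thus bijective, and it is a homeomorphism by compactness.
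\end{proof}

%
%

\section{Simplices of weight at most the continuum}
\label{sec:small}

Adding a constant to a function shifts its minimum by that constant.
As long as fewer than $\fc$ generators have been chosen, this leaves
enough room to choose another.  A comparison of cardinalities in the
same spirit occurs in \cite[Section 3]{H2}, for a different property
of dimension groups.

\begin{thm}
\label{small:thm}
Let $K$ be a Choquet simplex of weight $\kappa\le\fc$.  Then $K$ is
the trace space of a simple archimedean dimension group which is free
of rank $\kappa$ as an abelian group.
\end{thm}

\begin{proof}
Let $D$ be a dense subset of $\Aff K$ of cardinality $\kappa$.  List
the pairs $(f,1/n)$ with $f\in D$ and $n\ge1$ as
$(f_\alpha,\epsilon_\alpha)_{\alpha<\kappa}$.  By transfinite
recursion, we choose functions
\[
 g_\alpha=f_\alpha+t_\alpha\un
 \quad\text{with}\quad |t_\alpha|<\epsilon_\alpha
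 \qquad(\alpha<\kappa).
\]
Suppose that $g_\beta$ is defined for all $\beta<\alpha$, and let
$G_\alpha$ be the group generated by these functions and $\un$.  Its
cardinality is at most $\max\{|\alpha|,\aleph_0\}<\fc$.  We may
therefore pick $t_\alpha$ in $(-\epsilon_\alpha,\epsilon_\alpha)$
different from all the numbers
\[
 -\frac1n\min(v+nf_\alpha)
 \qquad (v\in G_\alpha,\ n\in\bZ\setminus\{0\}).
\]
For such $v$ and $n$, we then have
\begin{equation}
\label{small:eq}
 \min(v+ng_\alpha)=\min(v+nf_\alpha)+nt_\alpha\neq0.
\end{equation}

Let $G$ be the group generated by $\un$ and all the $g_\alpha$.  It is
dense, since its closure contains $D$.  Consider an integer linear
combination of these generators whose coefficients are not all zero.
Either it is a nonzero multiple of $\un$, or \eqref{small:eq} applies
with the largest index $\alpha$ that occurs.  In both cases, its
minimum is nonzero.  Hence the generators form a basis of $G$, and
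Proposition \ref{aff:prop}(ii) gives the conclusion.
\end{proof}

This proves part (i) of Theorem B.

%
%

\section{Auxiliary results on colourings}
\label{sec:col}

For a set $I$, let $[I]^2$ be the set of its two-element subsets.  By
a \emph{colouring} of $I$, we mean a map $\gamma\colon[I]^2\to(0,1]$.
We call it \emph{rich} if the following condition holds:
\begin{itemize}
\item[$(R)$\quad] for any map $t\colon I\to T$ with $|T|\le\fc$, and
  any family $(S_i)_{i\in I}$ of countable subsets of $I$, there is
  $\theta\in T$ such that each $b\in(0,1]$ is the colour of some pair
  $\{i,j\}\in[I]^2$ with
  \[
   t(i)=t(j)=\theta,\qquad i\notin S_j,\qquad j\notin S_i.
  \]
\end{itemize}
In the application, $t(i)$ will record the shape of a function that
approximates the $i$th coordinate on a subset of $[-1,1]^I$, and
$S_i$ the coordinates on which that function depends.  The purpose of
this section is to prove the following.

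\begin{prop}
\label{col:prop}
A set of cardinality $\kappa$ admits a rich colouring if
$\kappa\ge2^{\fc}$, and also if $\kappa\ge\mu^+$ for some regular
cardinal $\mu\ge\fc$.
\end{prop}

We need two lemmas.  The first colours a pair of sequences according
to their first point of disagreement, a classical device in the
partition calculus.  We regard $\fc$ as an initial ordinal.

\begin{lemma}
\label{col:lemma:tree}
Let $I$ be the set of all functions from $\fc$ to $[0,1]$.  For
distinct $i,j\in I$, let $\Delta(i,j)$ be the least ordinal at which
$i$ and $j$ differ, and put
\[
 \gamma(\{i,j\})=|i(\ell)-j(\ell)|,
 \quad\text{where $\ell=\Delta(i,j)$.}
\]
Then $\gamma$ is rich.
\end{lemma}

\begin{proof}
Let $t\colon I\to T$ and $(S_i)_{i\in I}$ be as in $(R)$.  By
K\"onig's theorem, $\fc$ has uncountable cofinality.  So, for each
$i\in I$, there is an ordinal $\xi_i<\fc$ such that
\begin{equation}
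\label{col:eq:xi}
 \Delta(i,j)<\xi_i \quad\text{for all $j\in S_i\setminus\{i\}$.}
\end{equation}
The set $I$ is the union of the classes
\[
 I_{\theta,\xi}=\{i\in I\,;\ t(i)=\theta,\ \xi_i=\xi\}
 \qquad(\theta\in T,\ \xi<\fc).
\]
Partition $\fc$ into sets of cardinality $\fc$, one for each pair
$(\theta,\xi)$.  Each of these sets is unbounded in $\fc$, so we can
choose in the set attached to $(\theta,\xi)$ an ordinal
$\ell(\theta,\xi)\ge\xi$.  Different pairs receive different ordinals.

We claim that there are a pair $(\theta,\xi)$ and a function
$s\colon\ell\to[0,1]$, where $\ell=\ell(\theta,\xi)$, such that
\begin{equation}
\label{col:eq:full}
 \{i(\ell)\,;\ i\in I_{\theta,\xi},\ i|_\ell=s\}=[0,1].
\end{equation}
Suppose not.  We define $k\in I$ by recursion on $\ell<\fc$.  If
$\ell=\ell(\theta,\xi)$ for some pair $(\theta,\xi)$, we choose
$k(\ell)\in[0,1]$ outside the set on the left of
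\eqref{col:eq:full}, formed with $s=k|_\ell$.  Otherwise, we put
$k(\ell)=0$.  Then $k$ lies in none of the classes $I_{\theta,\xi}$,
which is absurd.

Fix $\theta$, $\xi$, $\ell$ and $s$ as in the claim, and let
$b\in(0,1]$.  There are $i,j\in I_{\theta,\xi}$ extending $s$ with
$i(\ell)=0$ and $j(\ell)=b$.  They satisfy $\gamma(\{i,j\})=b$ and
$t(i)=t(j)=\theta$.  Since $\Delta(i,j)=\ell\ge\xi=\xi_i=\xi_j$, it
follows from \eqref{col:eq:xi} that $j\notin S_i$ and $i\notin S_j$.
\end{proof}

The second lemma rests on a special case of the free set theorem (see
\cite{Ha} for the general form), which we derive from Fodor's
pressing-down lemma.  For the latter and for the basic properties of
stationary sets, see \cite[Chapter 8]{J}.

\begin{lemma}
\label{col:lemma:free}
Let $\kappa>\fc$ be a regular cardinal.  Let $\gamma$ be a colouring of
$\kappa$ which maps $[A]^2$ onto $(0,1]$ for each subset $A$ of
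$\kappa$ of cardinality $\kappa$.  Then $\gamma$ is rich.
\end{lemma}

\begin{proof}
Let $t\colon\kappa\to T$ and $(S_\alpha)_{\alpha<\kappa}$ be as in
$(R)$.  It is enough to find a set $A$ of cardinality $\kappa$ on which
$t$ is constant, and such that $\alpha\notin S_\beta$ for all distinct
$\alpha,\beta\in A$.

As $\kappa$ is regular and greater than $\aleph_1$, the ordinals
$\alpha<\kappa$ of cofinality $\omega_1$ form a stationary set.  For
each of them, the countable set $S_\alpha\cap\alpha$ is bounded below
$\alpha$.  By Fodor's lemma, there are a stationary set $E$ and an
ordinal $\zeta<\kappa$ such that $S_\alpha\cap\alpha\subseteq\zeta$ for
all $\alpha\in E$.  Since $|T|<\kappa$, we may shrink $E$ so that $t$
is constant on it and it remains stationary.  The set
\[
 C=\{\beta<\kappa\,;\ \beta>\zeta
     \text{ and } S_\alpha\subseteq\beta
     \text{ for all } \alpha<\beta\}
\]
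is closed and unbounded, so $A=E\cap C$ has cardinality $\kappa$.  Let
$\alpha<\beta$ be elements of $A$.  Then $\beta\notin S_\alpha$ because
$S_\alpha\subseteq\beta$, while $\alpha\notin S_\beta$ because
$S_\beta\cap\beta\subseteq\zeta$ and $\zeta<\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{col:prop}]
If $\gamma$ is a rich colouring of $I$ and if $I\subseteq I'$, then any
extension of $\gamma$ to $[I']^2$ is rich, as one sees by restricting
$t$ to $I$ and replacing each $S_i$ by $S_i\cap I$.  So we need only
treat the cardinals $2^\fc$ and $\mu^+$.  The first is covered by Lemma
\ref{col:lemma:tree}, since $\fc^\fc=2^\fc$.

For the second, we use the following theorem of Todor\v{c}evi\'c
\cite{T1} (see also \cite{T2}).  If $\mu$ is an infinite regular
cardinal, there is a map from $[\mu^+]^2$ to $\mu^+$ which sends
$[A]^2$ onto $\mu^+$ for every $A\subseteq\mu^+$ of cardinality
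$\mu^+$.  When $\mu\ge\fc$, we compose this map with a surjection from
$\mu^+$ to $(0,1]$, and apply Lemma \ref{col:lemma:free} with
$\kappa=\mu^+$.
\end{proof}

%
%

\section{A family of counter-examples}
\label{sec:counterex}

Fix an infinite set $I$, a total order on $I$, and a colouring $\gamma$
of $I$.  We work in the cube $[-1,1]^I$ with the product topology.  Let
$\pi_i$ be the $i$th coordinate function, and let $\delta_i$ be the
point whose $i$th coordinate is $1$ and whose other coordinates are
$0$.  For $i<j$, put
\[
 x_{ij}=-\delta_i+\gamma(\{i,j\})\,\delta_j
 \et
 L_{ij}=\{s\,x_{ij}\,;\ 0\le s\le1\}.
\]
We define
\[
 X_\gamma=\bigcup_{i\in I}\{s\,\delta_i\,;\ -1\le s\le1\}
   \ \cup\ \bigcup_{i<j}L_{ij}.
\]
The essential feature of this set is that, for $i<j$,
\begin{equation}
\label{counterex:eq:support}
 y\in X_\gamma\setminus L_{ij}
 \quad\Longrightarrow\quad
 \pi_i(y)=0 \ \text{ or }\ \pi_j(y)=0.
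\end{equation}

\begin{lemma}
\label{counterex:lemma}
The space $X_\gamma$ is compact and contractible, and $M_1^+(X_\gamma)$
has weight $|I|$.  For each $g\in\cC(X_\gamma,\bR)$, there is a
countable set $S\subseteq I$ such that $g(y)=g(z)$ whenever the points
$y,z\in X_\gamma$ have the same $i$th coordinate for all $i\in S$.
\end{lemma}

\begin{proof}
Let $y$ belong to the closure of $X_\gamma$ in the cube.  Having three
nonzero coordinates is an open condition, so $y$ has at most two.  If
it has at most one, it lies in $X_\gamma$.  Otherwise, let $i<j$ be
their indices.  By \eqref{counterex:eq:support}, the neighbourhood of
$y$ where $\pi_i\pi_j\neq0$ meets $X_\gamma$ only in points of the
closed set $L_{ij}$, and so $y\in L_{ij}$.  Thus $X_\gamma$ is compact.
It is contractible because it is star-shaped about $0$.

By the Stone--Weierstrass theorem, the polynomials in the $\pi_i$ with
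rational coefficients are dense in $\cC(X_\gamma,\bR)$.  There are
$|I|$ of them.  No smaller set is dense, because
$\|\pi_i-\pi_j\|\ge1$ on $X_\gamma$ for $i\neq j$.  Finally, any
continuous function is the limit of a sequence of such polynomials,
and we may take for $S$ the set of indices that occur in them.
\end{proof}

Note that $X_\gamma$ is a bounded subset of the Hilbert space
$\ell^2(I)$, and that the weak topology agrees with the product
topology on bounded sets.  So $X_\gamma$ is weakly compact in
$\ell^2(I)$.

We now consider arbitrary approximations $g_i$ to the coordinate
functions.  For a suitable pair $i<j$, the minimum of $g_i-g_j$ is
attained on $L_{ij}$ and is a continuous function of the colour of the
pair.  Richness lets us prescribe that colour exactly.

\begin{prop}
\label{counterex:prop}
Suppose that $\gamma$ is rich, and let $V$ be a dense subgroup of
$\cC(X_\gamma,\bR)$.  Then each $\rho\in[-7/4,-5/4]$ is the minimum of
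a non-constant element of $V$.  If $\un\in V$, the same is true of each
$\rho\in\bR$.
\end{prop}

\begin{proof}
For each $i\in I$, choose $g_i\in V$ with $\|g_i-\pi_i\|<1/8$.  Let
$S_i$ be a countable set associated with $g_i$ by Lemma
\ref{counterex:lemma}, and define
\[
 \Phi_i(s)=g_i(s\,\delta_i) \qquad(-1\le s\le1).
\]
The functions $\Phi_i$ belong to $T=\cC([-1,1],\bR)$, a set of
cardinality $\fc$.  We apply $(R)$ to the map $i\mapsto\Phi_i$ and to
the family $(S_i)_{i\in I}$.  It provides $\Phi\in T$ such that, for
each $b\in(0,1]$, there are indices $i<j$ with
\begin{equation}
\label{counterex:eq:pair}
 \gamma(\{i,j\})=b,\qquad \Phi_i=\Phi_j=\Phi,\qquad
 i\notin S_j,\qquad j\notin S_i.
\end{equation}
In particular, $\Phi$ is one of the $\Phi_i$, and so
$|\Phi(s)-s|<1/8$ for all $s\in[-1,1]$.

For $b\in[0,1]$, put
\[
 m(b)=\min_{0\le s\le1}\big(\Phi(-s)-\Phi(sb)\big).
\]
Since $\Phi$ is uniformly continuous, $m$ is continuous.  Moreover,
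\[
 m(0)>-\frac54 \et m(1)\le\Phi(-1)-\Phi(1)<-\frac74.
\]
Let $\rho\in[-7/4,-5/4]$.  By the intermediate value theorem, there is
$b\in(0,1)$ with $m(b)=\rho$.  Choose $i<j$ satisfying
\eqref{counterex:eq:pair} for this $b$, and let $h=g_i-g_j\in V$.

Let $0\le s\le1$.  The points $s\,x_{ij}$ and $-s\,\delta_i$ differ at
most in the $j$th coordinate, and $j\notin S_i$.  Hence
$g_i(s\,x_{ij})=\Phi(-s)$.  Likewise, $s\,x_{ij}$ and $sb\,\delta_j$
differ at most in the $i$th coordinate, and $i\notin S_j$.  Hence
$g_j(s\,x_{ij})=\Phi(sb)$.  It follows that
\[
 \min_{L_{ij}}h=m(b)=\rho.
\]
On the other hand, if $y\in X_\gamma\setminus L_{ij}$, then
$\pi_i(y)-\pi_j(y)\ge-1$ by \eqref{counterex:eq:support}, and so
\[
 h(y)>-1-\frac14\ge\rho.
\]
The minimum of $h$ on $X_\gamma$ is therefore $\rho$.  As
$h(0)=\Phi(0)-\Phi(0)=0$, the function $h$ is not constant.

If $\un\in V$, then $2h+n\un$ is a non-constant element of $V$ with
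minimum $2\rho+n$, for each $n\in\bZ$.  Since $2\rho$ ranges over a
closed interval of length $1$, these minima cover $\bR$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take $X=X_\gamma$, where $\gamma$ is the colouring of Lemma
\ref{col:lemma:tree}.  The first assertion follows from Lemma
\ref{counterex:lemma} and Proposition \ref{counterex:prop}.  In
particular, every dense subgroup of $\Aff M_1^+(X)=\cC(X,\bR)$ that
contains $\un$ has a nonzero element with minimum $0$.  The remaining
assertions then follow from Proposition \ref{aff:prop}(i).
\end{proof}

\begin{proof}[Proof of Theorem B]
Part (i) is contained in Theorem \ref{small:thm}.  Under the hypotheses
of part (ii), we have $\kappa\ge\mu^+$ for a regular cardinal
$\mu\ge\fc$: take $\mu=\fc^+$ if $\kappa>\fc^+$, and $\mu=\fc$
otherwise.  By Proposition \ref{col:prop}, a set of cardinality
$\kappa$ has a rich colouring $\gamma$.  Then $M_1^+(X_\gamma)$ has
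weight $\kappa$ by Lemma \ref{counterex:lemma}, and it is not
realizable by Propositions \ref{counterex:prop} and \ref{aff:prop}(i).
\end{proof}

When $\fc$ is singular, the same argument yields a counter-example of
weight $\fc^+$ provided that $2^\fc=\fc^+$, or that $\fc^+$ carries a
colouring as in Lemma \ref{col:lemma:free}.  In the usual notation, the
latter condition reads $\fc^+\not\to[\fc^+]^2_\fc$.  For weights below
$\aleph_\omega$, no such proviso is needed.

\begin{cor}
Let $n$ be a positive integer.  Every Choquet simplex of weight
$\aleph_n$ is realizable if and only if $2^{\aleph_0}\ge\aleph_n$.
\end{cor}

\begin{proof}
If $\fc\ge\aleph_n$, apply Theorem B(i).  Otherwise, $\fc=\aleph_k$ for
some $k$ with $1\le k<n$.  Then $\fc$ is regular and
$\aleph_n\ge\fc^+$, so Theorem B(ii) applies.
\end{proof}

%
%

\section{Realizable simplices of large weight}
\label{sec:large}

The counting argument of section \ref{sec:small} only requires
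control of the minima of the functions in a dense subgroup.  When these
minima are all algebraic, we can sometimes choose the additive
constants in a single step, whatever the weight.

\begin{prop}
\label{large:prop}
Let $K$ be a Choquet simplex, and let $V$ be a dense $\bQ$-subspace of
$\Aff K$ containing $\un$.  Suppose that the minimum of each element of
$V$ is an algebraic number.  Suppose also that some $\bQ$-linear map
$\nu\colon V\to\bR$ satisfies $\nu(v)\neq0$ for all nonzero $v\in V$
with $v\ge0$.  Then $K$ is realizable.
\end{prop}

\begin{proof}
The real algebraic numbers form a countable $\bQ$-subspace of $\bR$, so
a complement of this subspace has dimension $\fc$ over $\bQ$.  Hence
there is an injective $\bQ$-linear map $\varphi\colon\bR\to\bR$ whose
nonzero values are all transcendental.  Put
\[
 W=\{v+\varphi(\nu(v))\un\,;\ v\in V\}
 \et
 a=1+\varphi(\nu(\un)).
\]
Since $\nu(\un)\neq0$, the number $a$ is transcendental, and thus
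nonzero.  The $\bQ$-subspace $W$ contains $a\un$, so its closure
contains all constant functions, and therefore contains $V$.  Thus $W$
is dense.

Suppose that $v+\varphi(\nu(v))\un$ has minimum $0$, with $v\in V$.
Then $\varphi(\nu(v))=-\min v$ is algebraic, so it is zero.  This gives
$\min v=0$ and $\nu(v)=0$, whence $v=0$.  Proposition
\ref{aff:prop}(ii) now applies to the group $|a|^{-1}W$.
\end{proof}

\begin{example}
\label{large:example}
The simplex $M_1^+(Y)$ is realizable in each of the following cases.
\begin{itemize}
\item[(i)] $Y=[-1,1]^I$ for an arbitrary set $I$.
\item[(ii)] $Y$ is a totally disconnected compact space which is the
  support of a probability measure.
\end{itemize}
\end{example}

\begin{proof}
In case (i), let $V$ consist of the polynomials in the coordinates with
rational coefficients.  The minimum of such a polynomial on $Y$ is
defined by a first-order formula over the ordered field $\bR$ with
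rational parameters, and so it is algebraic by the Tarski--Seidenberg
theorem.  Let $\nu$ be integration against the product of normalized
Lebesgue measures.  In case (ii), let $V$ consist of the locally
constant functions with rational values, and let $\nu$ be integration
against the given measure.  In both cases, $V$ is dense in
$\cC(Y,\bR)$ and the measure has full support, so Proposition
\ref{large:prop} applies.
\end{proof}

The space $X$ of Theorem A is a closed subset of a cube $Y=[-1,1]^I$.
The measures supported on $X$ form a closed face of $M_1^+(Y)$ which is
affinely homeomorphic to $M_1^+(X)$.  Combining Theorem A with Example
\ref{large:example}(i), we obtain the following.

\begin{cor}
There are realizable simplices of every infinite weight, and a closed
face of a realizable simplex need not be realizable.
\end{cor}

\end{document}
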